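\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\Rnum{{\mathbb R}}
\def\Lop{{\mathcal L}}
\def\Dop{{\mathcal D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks[4]

\begin{document}

\title{Stability of solitary wave solutions on a non-zero background
for the generalized Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orbital stability is decided for every solitary wave on a non-zero background $b$
of the $p$-power Korteweg-de Vries equation, for all integer powers $p\geq1$.
In the focusing case, waves that point away from zero are all stable for $p\leq 4$,
and for $p\geq5$ they lose stability at a single critical height,
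which lies between $3|b|/(p-4)$ and $6|b|/(p-4)$.
Focusing waves that point towards zero
are all stable for $p=1,2$;
have exactly one window of instability for $p=3$;
are all unstable for even $p\geq4$;
and lose stability at a single, negative, critical speed for odd $p\geq5$.
In the defocusing case all solitary waves are stable.
Static humps are stable only for $p=1,3$, and every wave at a threshold is unstable.
The proof counts exactly the critical points of the momentum,
which is a hyperelliptic integral for $p\geq 5$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The generalized Korteweg-de Vries (gKdV) equation
\begin{equation}\label{gkdv}
u_t+\sigma u^pu_x+u_{xxx}=0,\qquad p=1,2,3,\ldots
\end{equation}
is a basic model for long dispersive waves in fluids, plasmas and lattices.
After scaling, $\sigma=1$ when $p$ is odd,
while for even $p$ there is a focusing case $\sigma=1$ and a defocusing case $\sigma=-1$.
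The powers $p=1,2$ give the integrable KdV and mKdV equations.

On a zero background, all solitary waves are rescalings of one profile.
They are orbitally stable for $p<4$ and unstable for $p\geq4$ \cite{Wei,BSS,MM01}.

Anco, Nayeri and Recio \cite{ANR} classified the non-periodic travelling waves
with non-zero boundary conditions.
These are bright and dark solitary waves on a background $b\neq0$ (including static humps),
kinks, and heavy-tail waves with power decay.
Their work describes existence and kinematics and does not treat stability.
The kinks are orbitally stable \cite{Zhi},
and Alegr\'ia and Maul\'en \cite{AM} have recently proved that they are asymptotically stable.

For the solitary waves, the ratio of the height $h$ to $|b|$ cannot be scaled away.
The criterion of Bona, Souganidis and Strauss \cite{BSS} reduces stability
to the sign of the derivative of the momentum with respect to the speed,
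so the problem is to find this sign along each family of waves.
The same derivative governs standing waves of the nonlinear Schr\"odinger equation,
where Iliev and Kirchev \cite{IK} expressed it as an integral.
Its sign is completely known for nonlinearities that are sums of two powers \cite{Oht,Mae,KLT}.
Subtracting the background from \eqref{gkdv}, however, produces a sum of $p$ powers,
with alternating signs if $b<0$.

Some cases are covered by earlier work.
For $p=1,2$ the waves are KdV and Gardner solitons.
H\"owing \cite{How} proved stability for small waves when the flux is strictly convex,
and for waves of any size when its third derivative is also non-positive.
Liu, Tsai and Zwiers \cite{LTZ} noted that the derivative is positive
for positive sums of powers that are at most critical,
which covers bright waves with $b>0$ and $p\leq4$.
For three powers they computed curves of stability change numerically; see also \cite{MT}.
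We know of no work that determines the stability of all the waves for any $p\geq4$.

Here the classification of \cite{ANR} is strengthened to a full stability diagram
of the solitary waves, for every $p$.
The main findings are as follows:
\begin{itemize}
\item
For every $p\geq5$, bright waves on a positive background have exactly one stability threshold,
located explicitly to within a factor of two.
\item
For every odd $p\geq5$, waves on a negative background have exactly one threshold,
and it occurs at a negative speed.
\item
For every even $p\geq4$ in the focusing case, all dark waves on a positive background are unstable.
\item
For $p=3$, a negative background of any size carries one window of unstable waves,
although this power is subcritical.
\item
In the defocusing case, all solitary waves are stable.
\item
Static humps are stable for $p=1,3$ and unstable for all other odd $p$.
\end{itemize}

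Section~\ref{sec:prelims} sets up the momentum integral and two ways of differentiating it.
Section~\ref{sec:classify} states the classification, which is summarized in Table~\ref{table}.
Odd powers are treated in section~\ref{sec:odd},
and even powers in sections~\ref{sec:defocus} (defocusing) and~\ref{sec:focus} (focusing).
Section~\ref{sec:conclusion} has closing remarks.
An algebraic inequality and the spectral analysis at the thresholds are placed in the Appendix.

\section{Conserved momentum and solitary wave ODE}\label{sec:prelims}

Throughout, $n=p+2$.
The scaling $u\to su(s^{3p/2}t,s^{p/2}x)$, $s>0$, lets us take $|b|=1$.
For odd $p$ all solitary waves are bright \cite{ANR},
and for even $p$ the symmetry $u\to-u$ turns dark waves into bright ones.
So it is enough to study bright waves on the backgrounds $b=\pm1$.

In the frame moving with speed $\sigma b^p$, the function $v=u-b$ satisfies
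\begin{equation}\label{veqn}
v_t+(v_{xx}+g(v))_x=0,\qquad g(0)=0,\quad g'(v)=\sigma\big((b+v)^p-b^p\big).
\end{equation}
This equation is locally well-posed in $H^1(\Rnum)$ \cite{KPV,Pal} and conserves the momentum $\int v^2\,dx$.

\subsection{Solitary wave ODE}

A solitary wave $u=b+\phi(\xi)$, $\xi=x-ct$, has relative speed $\kappa=c-\sigma b^p>0$.
Its profile is positive and even, and it obeys
\begin{equation}\label{ode}
\phi''=\kappa\phi-g(\phi),\qquad \phi'^2=\phi^2\big(\kappa-K(\phi)\big),
\end{equation}
where
\begin{equation}\label{K}
K(v)=2\sigma\int_0^1(1-s)\big((b+sv)^p-b^p\big)\,ds
=2\sigma\,\frac{(b+v)^n-b^n-nb^{n-1}v}{n(n-1)v^2}-\sigma b^p .
\end{equation}
The height $h=\phi(0)$ is the first positive root of $K(h)=\kappa$, and $K'(h)>0$.
Thus $h$ increases with $\kappa$, and $\phi$ depends smoothly on $\kappa$.

The solitary waves found in \cite{ANR} form four families:
\begin{itemize}
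\item[(I)] $\sigma=1$, $b=1$, any $p$, with $h>0$.
Here $K$ has positive coefficients.
\item[(II)] $\sigma=1$, $b=-1$, odd $p$, with $h>0$.
Here $K'>0$, and $c=K(h)-1$ vanishes at one height $h=r$, which is the static hump.
\item[(III)] $\sigma=1$, $b=-1$, even $p$, with $h>q$.
Here $K$ is strictly convex, $K'(2)=0$, and $q>2$ is the positive root of $K$.
\item[(IV)] $\sigma=-1$, $b=-1$, even $p$, with $0<h<2$.
Here $K$ is strictly concave and $K'(2)=0$.
\end{itemize}
The stated properties of $K$ follow by differentiating the integral in \eqref{K}.
By \eqref{ode}, the momentum of a wave is
\begin{equation}\label{N}
N(\kappa)=\int_\Rnum\phi^2\,d\xi=2\int_0^h\frac{v\,dv}{\sqrt{\kappa-K(v)}} .
\end{equation}
Primes on $N$ always denote derivatives with respect to $\kappa$.

\subsection{Stability criteria}\label{sec:criteria}

A wave is \emph{stable} if for each $\epsilon>0$,
all data sufficiently close to $\phi$ in $H^1$ give solutions of \eqref{veqn}
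that exist for $t\geq0$ and satisfy
$\inf_{x_0}\|v(t)-\phi(\cdot-x_0)\|_{H^1}<\epsilon$ for all $t\geq 0$.
Otherwise it is \emph{unstable}.

We use two published results.
Both apply to \eqref{veqn} with $g$ smooth and $g(0)=g'(0)=0$,
for a smooth family of positive even solitary waves on an open interval of speeds $\kappa>0$.
Let $\Lop=-\partial_\xi^2+\kappa-g'(\phi)$, and let $L^2_\gamma=\{w:e^{\gamma\xi}w\in L^2(\Rnum)\}$.

\begin{thm}[\cite{BSS}, in the form given in \cite{CCP}]\label{thm:BSS}
The wave is stable if $N'(\kappa)>0$ and unstable if $N'(\kappa)<0$.
\end{thm}

\begin{thm}[\cite{CCP}]\label{thm:CCP}
Suppose $N'(\kappa)=0$ and $N''(\kappa)\neq0$. Suppose also that
\begin{itemize}
\item[(H1)] $\frac{d}{d\kappa}\int\phi\,d\xi\neq0$;
\item[(H2)] for some $\gamma_0\in(0,\sqrt\kappa/2)$ and all $\gamma\in[0,\gamma_0]$,
the operator $\partial_\xi\Lop$ has no non-zero eigenvalue in $L^2_\gamma$.
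\end{itemize}
Then the wave is unstable.
\end{thm}

In \cite{CCP}, $N'$ is only required to be negative and monotone on one side of $\kappa$.
This follows from $N''\neq0$.

\subsection{Derivatives of the momentum}

In families I, II and IV, $K$ increases on $[0,h]$, so $k=K(v)$ can serve as the integration variable.
Put $y(k)=v/K'(v)$. Then $N=2\int_0^\kappa y(k)(\kappa-k)^{-1/2}dk$ and $y(0)=0$. Hence
\begin{equation}\label{abel}
N'=2\int_0^\kappa\frac{y'(k)\,dk}{\sqrt{\kappa-k}},\qquad
y'(k)=\frac{K'-vK''}{K'^3}.
\end{equation}

\begin{lem}\label{lem:abel}
Let $f$ be smooth on $[0,k_1]$, with $f>0$ on $(0,k_0)$, $f(k_0)=0$, and $f'<0$ on $(k_0,k_1]$.
Then $\int_0^\kappa f(k)(\kappa-k)^{-1/2}dk$ has a negative derivative for $k_0<\kappa\leq k_1$.
\end{lem}

\begin{proof}
The derivative is
$-\frac12\int_0^{k_0}f(k)(\kappa-k)^{-3/2}dk+\int_{k_0}^\kappa f'(k)(\kappa-k)^{-1/2}dk$.
\end{proof}

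The second way of differentiating exploits the pure power in \eqref{gkdv}.
It applies to families II and III. Define
\begin{equation}\label{defs}
U=v-1,\qquad \Phi=v^2(\kappa-K(v)),\qquad \ell=pcv+2\kappa,\qquad \mu=3+\tfrac12(p-6)v .
\end{equation}
By \eqref{K}, $\Phi=cv^2-\frac{2}{n(n-1)}\big(U^n+(-1)^p(nv-1)\big)$.
The operator $n-U\partial_v$ annihilates $U^n$, and it gives
\begin{equation}\label{euler}
n\Phi-U\Phi_v=v\ell .
\end{equation}
For a smooth function $f(v,\kappa)$ that vanishes at $v=0$, let $J[f]=\int_0^hf\,\Phi^{-1/2}dv$.
In particular $N=2J[v^2]$.

\begin{lem}\label{lem:T}
In families {\rm II} and {\rm III}, suppose $h>1$. Then $\ell>0$ on $[0,h]$, and
\begin{equation}\label{T}
\frac{d}{d\kappa}J[f]=J[Tf],\qquad
Tf=f_\kappa+\Big(\frac{vUf}{\ell}\Big)_v-\frac{nvf}{2\ell}.
\end{equation}
In particular, $N'=2J[v^2B/\ell^2]$, where
\begin{equation}\label{B}
B=-\mu\ell-pc\,vU=-6\kappa-\big(2pc+(p-6)\kappa\big)v-\tfrac12p(p-4)c\,v^2 .
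\end{equation}
\end{lem}

\begin{proof}
The function $\ell$ is affine in $v$.
It equals $2\kappa>0$ at $v=0$, and by \eqref{euler} it equals $h(h-1)K'(h)>0$ at $v=h$.

Put $X=vU/\ell$. Since $\Phi_\kappa=v^2$, identity \eqref{euler} becomes
$\Phi_\kappa+X\Phi_v=(nv/\ell)\Phi$.
So the flow of $dv/d\kappa=X$ fixes $v=0$, carries the root $h(\kappa)$ along,
and multiplies $\Phi$ by the smooth positive factor $\exp\int(nv/\ell)\,d\kappa$.
Pull $J[f]$ back by this flow to a fixed interval.
The integrand is then a fixed integrable function times a smooth factor,
and differentiating that factor gives \eqref{T}.
Taking $f=v^2$ gives \eqref{B}.
\end{proof}

\section{Stability classification with non-zero boundary conditions}\label{sec:classify}

We return for the moment to general $b\neq0$.
Let $h$ be the height or depth of the wave, and put $\eta=h/|b|$.
Its speed is $c=|b|^p\big(K(\eta)+\sigma(\pm1)^p\big)$,
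with the upper sign in family I and the lower sign in the other families.

\begin{thm}\label{thm:main}
Let $p\geq1$ be an integer.
\begin{itemize}
\item[(I)]
Consider bright waves with $\sigma=1$ and $b>0$.
If $p\leq4$, all are stable.
If $p\geq5$, there is a number $\eta_*$ with
\[
\frac{3}{p-4}<\eta_*<\frac{6}{p-4}
\]
such that a wave is stable if and only if $\eta<\eta_*$.
\item[(II)]
Consider odd $p$ and $b<0$.
If $p=1$, all waves are stable.
If $p=3$, there are numbers $\eta_\pm$ with $r<\eta_-<4<\eta_+$
such that a wave is unstable if and only if $\eta_-\leq\eta\leq\eta_+$.
If $p\geq5$, there is a number $\eta_{**}$ with $1<\eta_{**}<r<\frac52$
such that a wave is stable if and only if $\eta<\eta_{**}$.
\item[(III)]
Consider bright waves with even $p$, $\sigma=1$ and $b<0$.
All are stable if $p=2$, and all are unstable if $p\geq4$.
\item[(IV)]
For even $p$ and $\sigma=-1$, all solitary waves are stable.
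\end{itemize}
The thresholds depend only on $p$.
For even $p$, a dark wave on the background $b$ is stable
exactly when the bright wave with the same $\eta$ on the background $-b$ is stable.
\end{thm}

\begin{table}[ht]
\centering
\caption{Stability of gKdV solitary waves on a background $b\neq0$, with $\eta=h/|b|$.}
\label{table}
\begin{tabular}{|c|r|l|c|c|}
\hline
Family & $\sigma$ & Type of wave & $p$ & Stable for\\
\hline\hline
I & $1$ & bright, $b>0$ & $1,2,3,4$ & all $\eta$\\
 & & (and dark, $b<0$, for even $p$) & $\geq5$ & $\eta<\eta_*$\\
\hline
II & $1$ & bright, $b<0$ & $1$ & all $\eta$\\
 & & & $3$ & $\eta<\eta_-$ or $\eta>\eta_+$\\
 & & & odd $\geq5$ & $\eta<\eta_{**}$\\
\hline
III & $1$ & bright, $b<0$; dark, $b>0$ & $2$ & all $\eta>q$\\
 & & & even $\geq4$ & no $\eta$\\
\hline
IV & $-1$ & bright, $b<0$; dark, $b>0$ & even & all $\eta<2$\\
\hline
\end{tabular}
\end{table}

The static hump has $\eta=r$, so the theorem has the following consequence.

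\begin{cor}
The static hump is stable for $p=1,3$ and unstable for odd $p\geq5$.
For odd $p\geq5$, every stable solitary wave on a negative background has $c<0$.
\end{cor}

Theorem~\ref{thm:main} is proved as follows.
Sections~\ref{sec:odd}--\ref{sec:focus} show that
$N'>0$ on the stable ranges, that $N'<0$ in the interior of the unstable ranges,
and that $N'=0$ and $N''\neq0$ at the thresholds.
Theorem~\ref{thm:BSS} then decides every wave that is not at a threshold.
Proposition~\ref{prop:threshold} in the Appendix verifies (H1) and (H2) at the thresholds,
so Theorem~\ref{thm:CCP} decides the rest.
From here on $|b|=1$ again, so that $\eta=h$.

\section{Odd-power gKdV solitary waves on a non-zero background}\label{sec:odd}

\subsection{Positive background}\label{sec:I}

The argument for family I does not use the parity of $p$.
For $p=1$ we have $K=v/3$ for either sign of $b$, so $N'>0$ by \eqref{abel}.

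\begin{prop}\label{prop:I}
In family {\rm I} with $p\geq2$, $\log N$ has a negative second derivative with respect to $\log h$.
If $p\leq4$, then $N'>0$.
If $p\geq5$, then $N'>0$ for $h\leq3/(p-4)$ and $N'<0$ for $h\geq6/(p-4)$.
\end{prop}

\begin{proof}
Here $K(v)=\sum_{j=1}^pk_jv^j$ with $k_j=\frac{2}{n(n-1)}\binom{n}{j+2}$.
Put $h=e^t$ and $v=hs$ in \eqref{N}:
\[
N=2e^{2t}\int_0^1s\,H^{-1/2}ds,\qquad H(t,s)=\sum_{j=1}^pk_je^{jt}(1-s^j).
\]
Since $H/(1-s)$ is smooth and positive, we may differentiate under the integral.
Let $A=H_t/H$, and let $\langle\cdot\rangle$ be the average
with respect to the probability measure proportional to $sH^{-1/2}ds$. Then
\begin{equation}\label{logN}
(\log N)_t=2-\tfrac12\langle A\rangle,\qquad
(\log N)_{tt}=-\tfrac12\langle A_t\rangle+\tfrac14\big(\langle A^2\rangle-\langle A\rangle^2\big).
\end{equation}

The quantities $A$ and $A_t$ are the mean and variance of $j$
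under the probability weights $\pi_s(j)\propto k_jh^j(1-s^j)$.
Let $m$ and $\tau^2>0$ be the mean and variance under $\pi_0$.
Now $1-s^j$ increases with $j$, and $(1-s^j)/j$ decreases with $j$.
Chebyshev's sum inequality therefore gives
\begin{equation}\label{Arange}
m\leq A\leq m+\tau^2/m .
\end{equation}
Thus $\langle A^2\rangle-\langle A\rangle^2\leq\tau^4/(4m^2)$.
Also $1-s\leq1-s^j\leq j(1-s)$, so $\pi_s\geq\pi_0/m$.
A variance is the minimum of the mean square deviation from a constant, hence $A_t\geq\tau^2/m$.
It follows that
\begin{equation}\label{concave}
(\log N)_{tt}\leq-\frac{\tau^2}{16m}\Big(8-\frac{\tau^2}{m}\Big).
\end{equation}

Put $\theta=h/(1+h)$.
Under $\pi_0$, the variable $j+2$ is binomial with parameters $(n,\theta)$, conditioned to be at least $3$.
So $m>n\theta-2$.
Next, $K'(h)=2p\int_0^1s(1-s)(1+sh)^{p-1}ds$, and $sh/(1+sh)<\theta$ for $s<1$. This gives
\[
m+\tau^2/m=1+hK''(h)/K'(h)<1+(p-1)\theta .
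\]
Subtracting the two bounds yields $\tau^2/m<3$, so the right side of \eqref{concave} is negative.

The same bounds and \eqref{Arange} give $n\theta-2<A<1+(p-1)\theta$.
By \eqref{logN}, $N'>0$ if $(p-1)\theta\leq3$, and $N'<0$ if $n\theta\geq6$.
These are the stated ranges.
\end{proof}

For $p\geq5$ it follows that $N'$ has exactly one zero,
at a height $\eta_*$ between $3/(p-4)$ and $6/(p-4)$, and that $N''<0$ there.

\subsection{Negative background for $\boldsymbol{p\geq5}$}\label{sec:II}

In family II the coefficients of $K$ alternate in sign, and the preceding argument fails.

\begin{prop}\label{prop:II}
In family {\rm II} with $p\geq5$, $N'$ has exactly one zero.
It occurs at a height $\eta_{**}\in(1,r)$, where $2<r<\frac52$, and $N''<0$ there.
\end{prop}

\begin{proof}
By \eqref{K}, the speed at height $h$ is
\begin{equation}\label{cII}
c=\kappa-1=\frac{2\big((h-1)^n+1-nh\big)}{n(n-1)h^2}.
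\end{equation}
It equals $-1/n$ at $h=2$, and it is positive at $h=\frac52$ because $n\geq7$.
Hence $2<r<\frac52$.

\emph{Step 1: heights $h\geq r$.}
Here $c\geq0$.
If $p\geq7$, or if $p=5$ and $c\geq\frac19$, then \eqref{B} shows that $B<0$ for $v\geq0$.
If $p=5$ and $c<\frac19$, then $h<3$, since $c=\frac47$ at $h=3$. In this case $B\leq v-6<0$.
So $N'<0$ by Lemma~\ref{lem:T}.

\emph{Step 2: a dividing height.}
Identity \eqref{euler} and its first two derivatives in $v$ read
\begin{equation}\label{Kodes}
\begin{aligned}
vUK'&=(pv+2)K-pv,\\
vUK''&=\big((p-2)v+3\big)K'+p(K-1),\\
vUK'''&=\big((p-4)v+4\big)K''+2(p-1)K'.
\end{aligned}
\end{equation}
Put $\rho(v)=UK''/K'$, so that $\rho(1)=0$.
From $K(2)=1-1/n$ we get $K'(2)=1/n$ and $\rho(2)=\frac12(p-1)$.
The third equation in \eqref{Kodes} gives
\begin{equation}\label{riccati}
U\rho'=\rho\,(p-3+4/v-\rho)+2(p-1)U/v .
\end{equation}
For $v>1$, $\rho$ can therefore cross the level $p/3$ only upwards.
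So there is an $h_1\in(1,2)$ such that $\rho<p/3$ on $[1,h_1)$ and $\rho>p/3$ on $(h_1,\infty)$.

On $(1,2]$, equation \eqref{riccati} gives $\rho'>\rho(p-1-\rho)$ whenever $0<\rho\leq p-1$.
Consequently, on $[h_1,2]$ the function $\rho$ rises from $p/3$ to $\frac12(p-1)$,
with slope greater than $p(2p-3)/9$. Hence
\begin{equation}\label{h1}
2-h_1<\frac{3(p-3)}{2p(2p-3)}<\frac1p .
\end{equation}

\emph{Step 3: heights $h\leq h_1$.}
The integral in \eqref{K} shows that $K'''>0$, and that $K''<0$ on $[0,1]$.
So $K'-vK''$ is strictly decreasing for $v>0$ and is positive on $[0,1]$.
At $v=h_1$ it equals $K'(1-v\rho/U)<0$.
It thus has a single zero $h_0$, which lies in $(1,h_1)$.
By \eqref{abel}, $N'>0$ for $h\leq h_0$.

On $[h_0,h_1]$ we have $0<\rho\leq p/3$.
Differentiating $y'$ and using \eqref{Kodes}, we find
\[
U^2K'^3y''=\frac{U^2}{K'^2}\big(3K''(vK''-K')-vK'K'''\big)
=v\rho(3\rho-p)+U\big(\rho-2(p-1)\big)<0 .
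\]
Lemma~\ref{lem:abel} with $f=y'$ now gives $N''<0$ for $h_0<h\leq h_1$.

\emph{Step 4: heights $h_1\leq h<r$.}
Here $c<0$. We apply Lemma~\ref{lem:T} twice. Define
\[
L=\frac{2\kappa}{p|c|},\qquad z=L-v=\frac{\ell}{p|c|},\qquad a=\frac{vU}{z},\qquad\delta=a-\mu .
\]
Then $z>0$ on $[0,h]$, and $p|c|\,dL/d\kappa=pL+2>0$.
In the variables $(v,L)$, the operator $\Dop=p|c|T$ is
\[
\Dop=Y+a_v-\frac{nv}{2z},\qquad Y=(pL+2)\partial_L+a\,\partial_v .
\]
We have $\Dop(v^2)=v^2\delta/z$, and so $\Dop(v^2\delta/z)=v^2\big(\delta^2/z^2+Y(\delta/z)\big)$.
The derivatives needed are
\[
Yz=pz+pv+2-a,\qquad z\,Ya=a(2v-1-Yz),\qquad Y\mu=\tfrac12(p-6)a .
\]
Using these, together with $za=vU$ and $a=\mu+\delta$, we obtain
\begin{align*}
\delta^2+z^2Y(\delta/z)
&=\delta^2+(2v-1)a-\tfrac12(p-6)vU-(a+\delta)(pz+pv+2-a)\\
&=\delta\big(3\delta+4-\tfrac12(p+14)v-pz\big)-P,
\end{align*}
where
\begin{equation}\label{P}
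P=\tfrac12n\mu v+\tfrac32(p-2)vU=6v+\tfrac14(p+6)(p-4)v^2 .
\end{equation}
Put $S=p|c|N'=2J[v^2\delta/z]$ and $\Lambda=(p-1)^2$. Then
\begin{gather}
p|c|\,\frac{dS}{d\kappa}+(p+\Lambda)S=2J[v^2E/z^2],\label{Sineq}\\
E=\delta\big(3\delta+4-\tfrac12(p+14)v+\Lambda z\big)-P.\label{E}
\end{gather}

To find the sign of $E$ we need two bounds.
At $v=h$ we have $K-1=c$ and $vUK'=\ell$.
The second equation in \eqref{Kodes} therefore gives
\[
a(h)=\big(p-2-\rho(h)\big)h+3,\qquad \delta(h)/h=\tfrac12n-\rho(h)\leq\tfrac16(p+6).
\]
For the wave of height $h_1$, this formula and \eqref{h1} give
\[
L-h_1=\frac{h_1-1}{\frac23p-2+3/h_1}>\frac{3(p-1)}{p(2p-1)}>\frac1p .
\]
So $L>2$ for that wave, and hence for all higher ones, since $L$ increases with $\kappa$.
This is the first bound.
The function $\delta/v=(v-1)/(L-v)-\frac12(p-6)-3/v$ increases with $v$.
This gives the second bound, $\delta\leq\frac16(p+6)v$ on $(0,h]$.

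Since also $h<\frac52$, Lemma~\ref{lem:E} in the Appendix shows that $E<0$ on $(0,h]$.
By \eqref{Sineq}, $N''<0$ at any zero of $N'$ in this range.

To conclude, $N'$ is positive for $h\leq h_0$ and negative for $h\geq r$,
and $N''<0$ at each zero in between. So there is exactly one zero.
\end{proof}

By \eqref{cII}, the critical speed lies between $-2|b|^p/(p+2)$ and $0$.
Moreover $\eta_{**}\to2$ as $p\to\infty$.
Indeed, $r\to2$ by \eqref{cII},
and for fixed $v\in(1,2)$ the same formula gives $K''(v)<0$ for large $p$, whence $h_0\to2$.

\subsection{Negative background for $\boldsymbol{p=3}$}

Here $g(v)=\frac32v^2-v^3+\frac14v^4$.
In the notation of \cite{LTZ} this is the triple power nonlinearity with $\gamma=\sqrt{8/3}$,
and the next result is consistent with the curve of stability change computed there.

\begin{prop}\label{prop:3}
In family {\rm II} with $p=3$, $N'$ has exactly two zeros, both simple,
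at heights $\eta_\pm$ with $r<\eta_-<4<\eta_+$.
It is negative between them and positive elsewhere.
\end{prop}

\begin{proof}
Write $10K=Q(v)=v^3-5v^2+10v$ and $\omega=10\kappa$.
In this proof, let $k=Q(v)$ and $y(k)=v/Q'(v)$.
As in \eqref{abel}, $N'$ is a positive multiple of
$F(\omega)=\int_0^\omega y'(k)(\omega-k)^{-1/2}dk$.

We raise the exponent of the kernel by integrating by parts,
a standard device for Abelian integrals (see, e.g., \cite{GMV}).
Let $\Delta(k)=27k^2-400k+1500>0$.
Expanding $\Delta(\omega)$ about $k$ and integrating by parts gives
\[
\Delta(\omega)F(\omega)=2\Delta(0)y'(0)\sqrt\omega
+2\int_0^\omega\big(\Delta y''+\tfrac32\Delta'y'+\tfrac{81}4y\big)\sqrt{\omega-k}\;dk .
\]
At $k=Q(v)$ one has $\Delta=Q'^2(Q'+5)$, $\Delta'=(3Q'+10)Q''$ and $Q''^2=12Q'-20$.
With these identities, the bracket in the integral reduces to $\frac34(7v-20)/Q'$.
Since $y'(0)=\frac1{100}$, we get $\Delta F=\frac32\sqrt\omega\,\Psi$, where
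\[
\Psi(\omega)=20+\int_0^h(7v-20)\sqrt{1-Q(v)/\omega}\;dv .
\]
Clearly $\Psi\to20$ as $h\to0$, and $\Psi\to+\infty$ as $h\to\infty$.

Next,
\[
2\omega^{3/2}\Psi'(\omega)=\int_0^\omega\frac{M(k)\,dk}{\sqrt{\omega-k}},\qquad M=\frac{(7v-20)Q}{Q'} .
\]
This is negative for $h\leq\frac{20}7$. With $x=v-2$,
\[
Q'^2\,\frac{dM}{dv}=42x^5+45x^4+(60x^2-110x+320)x+184,
\]
which is positive for $x\geq0$.
By Lemma~\ref{lem:abel} with $f=-M$, the function $\omega^{3/2}\Psi'$ is strictly increasing for $h>\frac{20}7$.
Hence $\Psi'$ has exactly one zero, where it changes from negative to positive.

Take $h=4$, so that $\omega=24$. The function $\beta(v)=\sqrt{1-Q(v)/24}$ is decreasing.
Therefore
$\int_2^4(7v-20)\beta\,dv\leq\beta(\frac{20}7)\int_2^4(7v-20)\,dv\leq2\beta(2)$.
Bounding $\beta$ from below on $[0,1]$ and on $[1,2]$, we obtain
\[
\Psi(24)\leq20-\tfrac{33}2\beta(1)-\tfrac{19}2\beta(2)+2\beta(2)
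=20-\tfrac{33}4\sqrt3-\tfrac52\sqrt6<0 .
\]
So $\Psi$ has exactly two zeros. Both are simple, and they lie on either side of $h=4$.

It remains to show that $N'>0$ at $h=r$.
Here $Q(r)=10$, so $2.65<r<2.66$. Also $c=0$, so $\ell=2$ and $B=3(v-2)$.
By Lemma~\ref{lem:T}, $N'$ has the sign of
\[
\int_0^r\frac{v(v-2)\,dv}{\sqrt{(r-v)W(v)}},\qquad W=v^2+(r-5)v+r^2-5r+10 .
\]
We have $W\geq\frac14(3r^2-10r+15)>2.39$ everywhere, and $W\leq Q'(r)<4.63$ on $[2,r]$.
Let $I_-$ and $I_+$ be the integrals of $v|v-2|(r-v)^{-1/2}$ over $[0,2]$ and $[2,r]$. Then
\[
I_+=\tfrac83(r-2)^{3/2}+\tfrac{16}{15}(r-2)^{5/2}<2,\qquad
I_+-I_-=\tfrac8{15}r^{3/2}(2r-5)>\tfrac23 .
\]
Thus $I_+/I_->\frac32>\sqrt{4.63/2.39}$, and the integral is positive.
Since $r<4$, this gives $r<\eta_-$.
\end{proof}

In particular, on any background $b<0$, the wave of height $4|b|$ and speed $\frac75|b|^3$ is unstable.

\section{Even-power gKdV solitary waves in the defocusing case}\label{sec:defocus}

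In family IV, \eqref{K} gives
\[
K''(v)=-2p(p-1)\int_0^1s^2(1-s)(sv-1)^{p-2}ds<0 ,
\]
and $K'>0$ on $[0,2)$.
Thus $y'>0$ in \eqref{abel}, and $N'>0$ for all $0<h<2$.
This covers waves with $h>1$, which cross $u=0$ where the flux changes convexity,
all the way up to the kink limit $h\to2$.

\section{Even-power gKdV solitary waves in the focusing case}\label{sec:focus}

Each admissible speed carries a pair of waves.
The one pointing away from zero belongs to family I and is covered by Proposition~\ref{prop:I}.
The other belongs to family III.

\subsection{Focusing-mKdV ($\boldsymbol{p=2}$) solitary waves}

In family III with $p=2$, we have $K=(v^2-4v)/6$, and \eqref{N} is elementary:
\[
N=12\sqrt\kappa+4\sqrt6\,\arccos\Big(\frac{-2}{\sqrt{6\kappa+4}}\Big),\qquad
N'=\frac{18\sqrt\kappa}{3\kappa+2}>0 .
\]

\subsection{Solitary waves for $\boldsymbol{p\geq4}$}

In family III, $h>q>2$ and $c=\kappa+1>\kappa>0$.
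For $p\geq4$ this gives $2pc+(p-6)\kappa>0$ and $(p-4)c\geq0$.
So $B<0$ on $[0,h]$ by \eqref{B}, and Lemma~\ref{lem:T} yields $N'<0$ for every wave in the family.

For the critical power $p=4$, the two waves in each pair therefore behave in opposite ways.
On any positive background, however small, the bright wave is stable and the dark wave is unstable.

Together with the Appendix, this completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}\label{sec:conclusion}

Table~\ref{table} decides the orbital stability of every solitary wave of \eqref{gkdv}
on a non-zero background, including the waves at the thresholds.
The zero-background rule, stability exactly for $p<4$, fails in both directions.
Every power has stable waves on a suitable background,
and the subcritical power $p=3$ has unstable ones.

Two questions are not settled here.
The heavy-tail waves sit at the endpoint $\kappa=0$ of family III,
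where Theorems~\ref{thm:BSS} and~\ref{thm:CCP} do not apply, and we make no claim about them.
We also do not describe the long-time evolution of the unstable waves.
For $p=3$ it is natural to ask whether a perturbed wave in the window
settles on one of the two stable branches that border it.

\appendix
\section{}

\subsection{An algebraic inequality}

We use the notation of Step 4 in section~\ref{sec:II}.

\begin{lem}\label{lem:E}
Let $p\geq5$ be odd, $L>2$, $0<v<\min(L,\frac52)$, and $\delta\leq\frac16(p+6)v$.
Then the quantity \eqref{E} is negative.
\end{lem}

\begin{proof}
Note that $\mu>0$, $P>0$ and $z>\max(0,2-v)$.

\emph{Case $\delta\geq0$.}
Then $a>0$, so $U>0$.
Put $\hat\delta=\delta/v$ and $\hat\mu=\mu/v$.
Then $\hat\mu>(5p-18)/10$ and $z=U/(\hat\mu+\hat\delta)$.
The bound on $\delta$ gives $3\delta+4-\frac12(p+14)v\leq-4U$. Hence
\[
\frac{E}{v^2}\leq\frac Uv\,Z-\frac6v-\frac{(p+6)(p-4)}4,\qquad
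Z=\frac{\Lambda\hat\delta}{\hat\mu+\hat\delta}-4\hat\delta ,
\]
where $0<U/v<\frac35$ and $6/v>\frac{12}5$.

For $p\geq9$ we use $Z\leq5\Lambda(p+6)/(20p-24)$.
It then suffices that $3(p-1)^2<(p-4)(5p-6)$, that is, $2p^2-20p+21>0$. This holds.

For $p=5,7$ we use
$Z\leq\frac12\Lambda(\hat\delta/\hat\mu)^{1/2}-4\hat\delta\leq\Lambda^2/(64\hat\mu)$.
This gives $Z<6$ for $p=5$ and $Z<12$ for $p=7$.
The subtracted terms total more than $5$ and $12$ respectively, so again $E<0$.

\emph{Case $\delta<0$.}
Now $E=|\delta|\Gamma-P$, where
\[
\Gamma=2(p-1)v+5-3a-\Lambda z .
\]
If $v<1$, then $z>1$ and $a>-\frac14$.
So $\Gamma<2(p-1)+\frac{23}4-(p-1)^2<0$, and $E<0$.

If $v\geq1$, then $a\geq0$.
Thus $|\delta|\leq\mu$, and $P\geq\frac12n\mu v$ by \eqref{P}.
It suffices to show that $\Gamma<\frac12nv$.

For $v\geq\frac32$ we have $3U\geq v$, so
$3a+\Lambda z\geq2\sqrt{3\Lambda vU}\geq2(p-1)v$.
Hence $\Gamma\leq5<\frac12nv$.

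For $1\leq v\leq\frac32$ we have $v\geq3U$, so $3a+4z\geq2\sqrt{12vU}\geq12U$. Hence
\[
\Gamma-\tfrac12nv\leq\tfrac32(p-2)v+5-12(v-1)-(\Lambda-4)(2-v).
\]
The right side is affine in $v$.
It equals $\frac32p+6-(p-1)^2$ at $v=1$ and $-\frac14(2p^2-13p+16)$ at $v=\frac32$.
Both values are negative for $p\geq5$.
\end{proof}

\subsection{Waves at a threshold}

Thresholds occur only in families I and II, where $K'>0$ on $[0,h]$.
The spectral arguments below follow Pego and Weinstein \cite{PW},
and the virial identity \eqref{virial} is that of Martel and Merle \cite{MM08}.

\begin{prop}\label{prop:threshold}
If $K'>0$ on $[0,h]$ and $N'(\kappa)=0$, then {\rm(H1)} and {\rm(H2)} hold.
\end{prop}

\begin{proof}
Let $\psi=\partial_\kappa\phi$.
Then $\Lop\phi'=0$, $\Lop\psi=-\phi$ and $\int\phi\psi\,d\xi=0$.

\emph{Condition} (H1).
The first two relations give $\psi'\phi'-\psi\phi''=\frac12\phi^2$.
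So $\psi/\phi'$ is strictly increasing on $\xi>0$.
Since $\psi(0)=dh/d\kappa>0$ and $\int\phi\psi=0$,
the even function $\psi$ is positive for $|\xi|<\xi_0$ and negative for $|\xi|>\xi_0$, for some $\xi_0>0$.
Hence
\[
-\phi(\xi_0)\int\psi\,d\xi=\int\big(\phi-\phi(\xi_0)\big)\psi\,d\xi>0,
\]
which proves (H1).

\emph{Condition} (H2).
Suppose $(\Lop w)'=\lambda w$, with $\lambda\neq0$ and $0\neq w\in L^2_\gamma$,
where $0\leq\gamma\leq\sqrt\kappa/4$.
Since $g'(\phi)$ decays exponentially,
the solutions of this ODE behave as $\xi\to\pm\infty$ like those of the limiting equation \cite{CL}.
Its modes are $e^{\nu\xi}$ with $\nu^3-\kappa\nu+\lambda=0$.
So $w$ involves only roots with $\re\nu<-\gamma$ at $+\infty$,
and only roots with $\re\nu>-\gamma$ at $-\infty$.
We order the roots $\nu_1,\nu_2,\nu_3$ by increasing real part.

(a) \emph{Suppose $\re\lambda\neq0$ and $w\in L^2$.}
Pairing the equation with $\phi$ and with $\Lop w$ gives
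$\langle w,\phi\rangle=0$ and $\langle\Lop w,w\rangle=0$.
Hence the form $\langle\Lop\,\cdot,\cdot\rangle$ vanishes on the span of $\phi',\psi,w$.
By Sturm's theory, $\Lop$ has one negative eigenvalue and a one-dimensional kernel,
and the rest of its spectrum is positive.
So this span has dimension at most two, and $w$ is a combination of $\phi'$ and $\psi$.
Then $(\partial_\xi\Lop)^2w=0$, contradicting $\lambda\neq0$.

(b) \emph{Suppose $\re\lambda>0$.}
Only $\nu_1$ has negative real part, and it must satisfy $\re\nu_1<-\gamma$.
Thus $w$ decays at both ends, which is excluded by (a).

(c) \emph{Suppose $\lambda=ik(\kappa+k^2)$ with $k$ real.}
The roots are $ik$ and $-\frac12ik\pm(\kappa+\frac34k^2)^{1/2}$.
So $w$ decays exponentially at $+\infty$,
and $w-\alpha e^{ik\xi}$ decays exponentially at $-\infty$ for some constant $\alpha$.
Put $f=\Lop w$, so that $f'=\lambda w$.
Then $|f|^2-2\im\lambda\,\im(w\bar w')$ is constant in $\xi$.
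Its limits at the two ends are $0$ and $|\alpha|^2(\kappa+k^2)(\kappa+3k^2)$.
Hence $\alpha=0$, and $f$ decays exponentially at both ends.

Let $\chi=-\phi'/\phi$, which equals $\pm\sqrt{\kappa-K(\phi)}$ for $\pm\xi>0$.
Because $K'>0$, we have $\chi'>0$ for $\xi\neq0$.
The relation $\Lop\phi'=0$ reads $\chi''-(\kappa-g'(\phi))\chi=3\chi\chi'-\chi^3$.
Using this and $\lambda f=\Lop f'$, integration by parts gives
\begin{equation}\label{virial}
0=\re\int\chi\bar f\,\Lop f'\,d\xi=-\frac32\int\chi'\,|f'+\chi f|^2d\xi .
\end{equation}
So $f$ is a multiple of $\phi$. Then $\lambda f=\Lop f'=0$, and $\lambda w=f'=0$, a contradiction.

(d) \emph{Suppose $\re\lambda<0$.}
Here $\re\nu_2<0<\re\nu_3$. By (a), $w\notin L^2$, which forces $-\gamma<\re\nu_2$.
Put $\gamma_1=\sqrt\kappa/2$.
From $\nu_1=-\frac12\nu_2-(\kappa-\frac34\nu_2^2)^{1/2}$ we get $\re\nu_1<-\gamma_1$.
Thus $e^{\gamma_1\xi}w$ is bounded and lies in $L^2$.

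The equation can now be written as $w=-G*(g'(\phi)w)$, where
\[
G(\xi)=
\begin{cases}
c_1e^{\nu_1\xi},&\xi>0,\\
-c_2e^{\nu_2\xi}-c_3e^{\nu_3\xi},&\xi<0,
\end{cases}
\qquad c_j=\frac{\nu_j}{3\nu_j^2-\kappa}.
\]
For large $|\lambda|$ we have $\sup|e^{\gamma_1\xi}G|=O(|\lambda|^{-1/3})$.
Since $g'(\phi)$ is integrable, it follows that $|\lambda|$ is bounded independently of $\gamma$.

If (H2) failed, case (d) would occur along a sequence $\gamma\to0$.
Then $\re\nu_2\to0$, so a subsequence of the eigenvalues $\lambda=\nu_2(\kappa-\nu_2^2)$
would converge from the left to a point of the imaginary axis.
All of them are eigenvalues in the fixed space $L^2_{\gamma_1}$.
In that space, $\partial_\xi\Lop$ is a relatively compact perturbation
of $\partial_\xi(\kappa-\partial_\xi^2)$,
whose spectrum is a simple curve lying strictly to the left of the imaginary axis.
The region to the right of this curve is connected,
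and by the same bound on $G$ it contains no large positive eigenvalues.
By the analytic Fredholm theorem, eigenvalues cannot accumulate in this region.
This contradiction proves (H2).
\end{proof}

\end{document}
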